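\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\inv}{^{-1}}
\newcommand{\BOREL}{\textnormal{BOREL}}
\newcommand{\BAIRE}{\textnormal{BAIRE}}
\newcommand{\MEAS}{\textnormal{MEASURE}}
\newcommand{\FIID}{\textnormal{FIID}}
\newcommand{\COMP}{\textnormal{COMPUTABLE}}

\title[Category vs measure and computability on grids]{Baire Category vs Measure and Computability for Local Problems on Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On regular trees, a local problem has Baire measurable solutions exactly when it has computable ones. We show that on $\Z^d$, $d\geq 2$, Baire measurable solvability says nothing about either measure or computability. Every solvable local problem $\Pi$ can be converted into a problem $\Pi^*$ which has a Baire measurable solution on every free Borel action, but which has measurable solutions on the same probability measure preserving actions as $\Pi$, and whose solutions compute solutions of $\Pi$. As an application we find a local problem on $\Z^d$ which always has Baire measurable and computable solutions, but has no factor of i.i.d.\ solution. Thus the class BAIRE is contained in neither BOREL nor MEASURE on grids, which answers questions of Berlow, Bernshteyn, Lyons, and Weilacher.
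\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the descriptive and computable combinatorics of locally checkable labeling problems (LCLs) on grids. Following \cite{BBLW}, we phrase these in terms of group actions. Fix $d \geq 2$. We write $|v|$ for the sup norm of $v \in \R^d$, $e_1,\ldots,e_d$ for the standard basis, and $B_r$ for $\{v \in \Z^d \mid |v| \leq r\}$. Actions of $\Z^d$ are written $(x,v) \mapsto x+v$. If the action is free and $x,x'$ share an orbit, then $x'-x$ is the vector taking $x$ to $x'$, and $|x'-x|$ is their \textit{distance}. Points in different orbits are at infinite distance.

\begin{definition}\label{def:lcl}
An \textit{LCL on $\Z^d$} is a triple $\Pi = (\Lambda,r,\A)$, where $\Lambda$ is a finite set, $r \in \omega$, and $\A \subset \Lambda^{B_r}$. If $\Z^d$ acts on $X$, a \textit{$\Pi$-labeling} of $X$ is a function $f:X \to \Lambda$ such that for each $x \in X$, the pattern $v \mapsto f(x+v)$ on $B_r$ belongs to $\A$.

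We call $\Pi$ \textit{solvable} if $\Z^d$, acting on itself by translation, has a $\Pi$-labeling. We call $\Pi$ \textit{periodic} if this labeling can be taken invariant under a subgroup of finite index.
\end{definition}

A solvable LCL has a labeling on every free action, by the axiom of choice. Asking for labelings which are definable in one sense or another leads to the following classes.

\begin{definition}\label{def:classes}
Let $\Pi$ be an LCL on $\Z^d$.
\begin{enumerate}
\item $\Pi \in \BOREL$ if every free Borel action on a standard Borel space has a Borel $\Pi$-labeling.
\item $\Pi \in \BAIRE$ if every free Borel action on a Polish space has a Baire measurable $\Pi$-labeling.
\item $\Pi \in \MEAS$ if every free Borel action on a standard probability space has a measurable $\Pi$-labeling. $\Pi \in \FIID$ if this holds for the free part of the shift on $[0,1]^{\Z^d}$ with the product measure.
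\item $\Pi \in \COMP$ if every computable free action on a computable subset of $\omega$ has a computable $\Pi$-labeling.
\end{enumerate}
\end{definition}

Clearly $\BOREL \subset \BAIRE$ and $\BOREL \subset \MEAS \subset \FIID$. The same definitions apply to any finitely generated group, and they have analogues for classes of graphs.

On regular trees, $\BAIRE$ is a meeting point of several theories. It is characterized by a combinatorial condition of Bernshteyn called fullness \cite{Trees1}, and it consists of the problems with $O(\log n)$ round deterministic distributed algorithms \cite{Trees2}. Weilacher \cite{Wei} proved that it also consists of the problems which are computably solvable on all highly computable regular forests, confirming in this case a connection suggested in \cite{QW}. On $\Z$, the classes $\BOREL$, $\BAIRE$, $\MEAS$, and $\FIID$ all coincide \cite{GRpaths}. One would like to know in general what a Baire measurable solution tells us about the other settings.

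Grids are the basic test case. Greb\'{i}k and Rozho\v{n} \cite{GRpaths,GRgrids} raised the possibility that $\BOREL = \BAIRE = \MEAS$ on $\Z^d$. Berlow, Bernshteyn, Lyons, and Weilacher \cite{BBLW} showed that neither $\MEAS$ nor $\COMP$ is contained in $\BAIRE$. Their results leave room for $\BAIRE$ to be the smallest of these classes. They left open whether $\BAIRE = \BOREL$, and whether every problem in $\BAIRE$ is solvable by a finitary factor of i.i.d. Our first result answers both questions negatively.

\begin{theorem}\label{th:sep}
Some LCL on $\Z^d$ is in $\BAIRE$ and in $\COMP$, but not in $\FIID$. Consequently $\BOREL \subsetneq \BAIRE$, and $\BAIRE \not\subset \MEAS$. The same holds for every finitely generated group containing $\Z^2$.
\end{theorem}

Together with \cite{BBLW}, this shows that $\BAIRE$ and $\MEAS$ are incomparable on $\Z^d$. For nonamenable groups, Baire measurable paradoxical decompositions \cite{MUparadox} already witness $\BAIRE \not\subset \FIID$. No such obstruction is available on $\Z^d$, where the labelings of any solvable LCL carry an invariant probability measure.

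Theorem \ref{th:sep} is a special case of our main result, which says that \textit{any} solvable problem can be moved into $\BAIRE$ without changing its measurable or computable content.

\begin{theorem}\label{th:main}
From an LCL $\Pi$ on $\Z^d$ one can compute an LCL $\Pi^*$ on $\Z^d$ with the following properties.
\begin{enumerate}
\item If $\Pi$ is solvable, then every free Borel action on a Polish space has a Borel $\Pi^*$-labeling of some invariant comeager Borel set. In particular, $\Pi^* \in \BAIRE$.
\item A probability measure preserving Borel action has a Borel $\Pi^*$-labeling of an invariant conull Borel set if and only if it has such a $\Pi$-labeling.
\item Every $\Pi^*$-labeling of $\Z^d$ computes a $\Pi$-labeling of $\Z^d$, and conversely.
\item If $\Pi$ is periodic, then $\Pi^* \in \COMP$.
\end{enumerate}
\end{theorem}

The parallel between the Baire measurable and computable settings has been explained by the availability of toasts in both \cite{Wei}, or by ASI algorithms \cite{QW}. On $\Z^d$ either method yields Borel solutions \cite{GJKS,QW}. So Theorem \ref{th:sep} shows that the two settings have more in common than these methods account for.

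A solution to $\Pi^*$ is a solution to $\Pi$ written in slowly distorted coordinates, together with a certificate that the gradient of the distortion is the divergence of a bounded flow. The certificate expresses the distortion through second order Riesz transforms of bounded functions. These operators are bounded on $L^2$, so an invariant measure lets us undo the distortion. For $d \geq 2$ they are unbounded on $L^\infty$, the classical example being the logarithm, which has bounded mean oscillation \cite{JN}. Given enough room, we can therefore make an arbitrarily large displacement with an arbitrarily small certificate, and Baire category provides the room.

Matching two actions by successive changes of coordinates is an old idea in orbit equivalence \cite{Rudolph,SWW}, and distorted subshifts of finite type were used in \cite{GS} to gain mixing properties. The new ingredient here is the certificate. We also rely on two lemmas of Marks and Unger \cite{MUparadox,MUcircle}, stated in Section \ref{sec:baire}.

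\section{Distorted Labelings}\label{sec:def}

In this section we define $\Pi^*$ and prove part (3) of Theorem \ref{th:main}. For a scalar or vector valued function $f$ on a space with a $\Z^d$-action, let $\partial_i f(x) = f(x+e_i) - f(x)$. Put $C = 3^d(3^d+2)$.

\begin{definition}\label{def:star}
Let $\Pi = (\Lambda,r,\A)$. A label of $\Pi^*$ consists of vectors $g_i \in B_1$ and $F_{ij} \in B_C$ for $1 \leq i,j \leq d$, and a pattern $p \in \Lambda^{B_{r+1}}$. We view a labeling of $X$ as a family of functions $g_i,F_{ij}:X \to \Z^d$ and $x \mapsto p_x$. The first constraint is:
\begin{itemize}
\item[(a)] $\partial_i g_j = \partial_j g_i$ for all $i,j$.
\end{itemize}
This says that the increments $g_i$ sum to zero around each unit square. Hence there is a unique $c:X \times \Z^d \to \Z^d$ with
\[ c(x,e_i) = g_i(x), \qquad c(x,u+v) = c(x,u) + c(x+u,v). \]
Let $\phi_x(v) = v + c(x,v)$. The remaining constraints, for each $x \in X$, are:
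\begin{itemize}
\item[(b)] $|c(x,v)| \leq 1$ for all $v \in B_2$.
\item[(c)] $p_{x+v}(u) = p_x(\phi_x(v)+u)$ whenever $v \in B_{4r+5}$ and both $u$ and $\phi_x(v)+u$ lie in $B_{r+1}$.
\item[(d)] For each $u \in B_1$, the pattern $v \mapsto p_x(u+v)$ on $B_r$ belongs to $\A$.
\item[(e)] $g_i(x) = \sum_j \partial_j F_{ij}(x)$ for all $i$.
\end{itemize}
\end{definition}

The value $c(x,v)$ is determined by the labels on $x + B_{|v|}$. So $\Pi^*$ is an LCL, and it is computable from $\Pi$. A $\Pi$-labeling $f$ of any action gives a $\Pi^*$-labeling, by taking $g_i = F_{ij} = 0$ and $p_x(u) = f(x+u)$. In the other direction, the patterns $p_x$ can be assembled into a $\Pi$-labeling of $\Z^d$:

\begin{lemma}\label{lem:decode}
Given a $\Pi^*$-labeling of $X$ and a point $x \in X$, the formula
\[ y_x(q) = p_{x+v}(q - \phi_x(v)), \quad \text{for any $v$ with } |q-\phi_x(v)| \leq r+1, \]
defines a $\Pi$-labeling $y_x$ of $\Z^d$. Moreover, $y_{x+u}(q) = y_x(q + \phi_x(u))$ for all $u,q \in \Z^d$.
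\end{lemma}

\begin{proof}
Each $u \in \Z^d$ is a sum of $\lceil |u|/2 \rceil$ elements of $B_2$, so (b) gives $|c(x',u)| \leq \lceil |u|/2 \rceil$ for all $x' \in X$. We also have
\begin{equation}\label{eq:cocycle}
\phi_x(v+u) = \phi_x(v) + \phi_{x+v}(u).
\end{equation}

Given $q$, choose $v$ so that $u := q - \phi_x(v)$ has least norm. Then
\[ |u| \leq |q - \phi_x(v+u)| = |c(x+v,u)| \leq \lceil |u|/2 \rceil, \]
so $|u| \leq 1$. In particular, some $v$ qualifies in the formula for $y_x(q)$.

Now suppose $v$ and $v+u$ both qualify. Then $\lfloor |u|/2 \rfloor \leq |\phi_{x+v}(u)| \leq 2r+2$, so $u \in B_{4r+5}$. By (\ref{eq:cocycle}) and constraint (c) at $x+v$, the two choices give the same value. Thus $y_x$ is well defined. If $|q - \phi_x(v)| \leq 1$, this single $v$ can be used on all of $q + B_r$, so (d) shows that $y_x$ is a $\Pi$-labeling. The last assertion follows from (\ref{eq:cocycle}).
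\end{proof}

When $X = \Z^d$, we can compute $y_0(q)$ from the labeling by searching for a suitable $v$. This proves part (3).

\section{Measure Preserving Actions}\label{sec:measure}

Here we prove part (2) of Theorem \ref{th:main}. Constraint (e) has not been used yet. Its purpose is to make $c$ a coboundary whenever there is an invariant measure.

\begin{lemma}\label{lem:coboundary}
Let $\Z^d$ act on a probability space $(X,\mu)$, preserving $\mu$. Suppose $g_i,F_{ij} \in L^2(\mu)$ are real valued, with $\partial_i g_j = \partial_j g_i$ and $g_i = \sum_j \partial_j F_{ij}$. Then there is a real valued $h \in L^2(\mu)$ with $\partial_i h = g_i$ for all $i$.
\end{lemma}

\begin{proof}
The operators $\partial_i + 1$ are commuting unitaries. Let $\Delta = \sum_i \partial_i^* \partial_i$ and $\epsilon > 0$. By the spectral theorem,
\[ \|(\Delta+\epsilon)\inv \partial_i^* \partial_j\| \leq 1 \qquad \text{and} \qquad \|\epsilon (\Delta+\epsilon)\inv \partial_j\| \leq \sqrt{\epsilon}. \]
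Indeed, if $z_l$ is the spectral variable of $\partial_l$, these operators correspond to the functions $\overline{z_i} z_j/(\epsilon + \sum_l |z_l|^2)$ and $\epsilon z_j/(\epsilon + \sum_l |z_l|^2)$. Let
\[ h_\epsilon = (\Delta+\epsilon)\inv \sum_i \partial_i^* g_i = \sum_{i,j} (\Delta+\epsilon)\inv \partial_i^* \partial_j F_{ij}. \]
This is real valued, and $\|h_\epsilon\| \leq \sum_{i,j} \|F_{ij}\|$ by the first estimate. Since $\partial_l g_i = \partial_i g_l$,
\[ \partial_l h_\epsilon = (\Delta+\epsilon)\inv \Delta g_l = g_l - \sum_j \epsilon (\Delta+\epsilon)\inv \partial_j F_{lj}. \]
By the second estimate, this tends to $g_l$ as $\epsilon \to 0$. Take $h$ to be a weak limit point of the $h_\epsilon$ as $\epsilon \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
We have already seen how a $\Pi$-labeling gives a $\Pi^*$-labeling. Suppose we have a Borel $\Pi^*$-labeling of an invariant conull Borel set. Apply Lemma \ref{lem:coboundary} to each of the $d$ coordinates of the $g_i$. After discarding an invariant null set, we get a Borel $h:X \to \R^d$ with $\partial_i h = g_i$. Let $w = \lfloor h \rfloor$, where floors of vectors are taken coordinatewise. As the $g_i$ are integer valued, $\partial_i w = g_i$ as well. Hence $c(x,u) = w(x+u) - w(x)$.

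Define the Borel function $f(x) = y_x(-w(x))$. By Lemma \ref{lem:decode},
\[ f(x+u) = y_x\big({-w(x+u)} + u + c(x,u)\big) = y_x(u - w(x)). \]
So $u \mapsto f(x+u)$ is a translate of $y_x$, and $f$ is a $\Pi$-labeling.
\end{proof}

\section{Actions on Polish Spaces}\label{sec:baire}

We turn to part (1) of Theorem \ref{th:main}. We will first allow the flows $F_{ij}$ to be real valued, and round them at the end.

\begin{definition}\label{def:markers}
\begin{itemize}
\item A \textit{fractional $\Pi^*$-labeling} is defined like a $\Pi^*$-labeling, except that the $F_{ij}$ take values in $[-2,2]^d$.
\item Let $\sigma = (\sigma_n)_{n \geq 1}$ be a sequence of positive integers and $X$ a free action. A \textit{$\sigma$-marker sequence} for $X$ is a sequence of sets $A_1,A_2,\ldots \subset X$ such that distinct points of $A_n$ have distance greater than $2\sigma_n$, and every point of $X$ lies in infinitely many of the $A_n$.
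\end{itemize}
\end{definition}

\begin{prop}\label{prop:frac}
If $\Pi$ is solvable, there is a sequence $\sigma$ such that every free Borel action with a Borel $\sigma$-marker sequence has a Borel fractional $\Pi^*$-labeling.
\end{prop}

The distortion will be a sum of logarithmic bumps, one around each marker. The next lemma supplies these, and it is the point at which the construction needs $d \geq 2$.

\begin{lemma}\label{lem:bump}
For each $\delta > 0$ there are finitely supported functions $\beta:\Z^d \to [0,1]$ and $H_{ij}:\Z^d \to [-\delta,\delta]$ with $\beta(0) = 1$, $|\partial_i \beta| \leq \delta$, and $\partial_i \beta = \sum_j \partial_j H_{ij}$ for all $i$.
\end{lemma}

\begin{proof}
Let
\[ \beta(v) = \max\Big(0,\ 1 - \delta \sum_{n=1}^{|v|} \frac{1}{n+1}\Big). \]
This has finite support because the harmonic series diverges. Since $|v+e_i|$ and $|v|$ differ by at most 1, we have $(|v|+1)|\partial_i \beta(v)| \leq \delta$ for all $i$ and $v$. Given $i$, pick some $j \neq i$ and set
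\[ H_{ij}(v) = v_j\, \partial_i \beta(v), \qquad H_{ii}(v) = -(v_j+1)\, \partial_j \beta(v), \]
and $H_{il} = 0$ for $l \neq i,j$. These functions are bounded by $\delta$. Finally,
\[ \partial_j H_{ij} = (v_j+1)\,\partial_j \partial_i \beta + \partial_i \beta \qquad \text{and} \qquad \partial_i H_{ii} = -(v_j+1)\,\partial_i \partial_j \beta, \]
and these add up to $\partial_i \beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frac}]
The $\Pi$-labelings of $\Z^d$ form a nonempty compact shift invariant set. Fix a point $y$ in a minimal subsystem of it. Call $t \in \Z^d$ an \textit{$L$-return} if $y(t+u) = y(u)$ for all $u \in B_L$. By minimality, for each $L$ there is an $M$ such that every point of $\R^d$ is within $M$ of an $L$-return.

We choose parameters by recursion on $n \geq 1$. Let
\[ \tau_n = \sum_{l<n} \sigma_l, \qquad L_n = n + \tau_n + \sum_{l<n} M_l. \]
Take a positive integer $M_n$ such that every point of $\R^d$ is within $M_n$ of an $L_n$-return. Let $\beta_n$ and $H^n_{ij}$ be given by Lemma \ref{lem:bump} for
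\[ \delta_n = \frac{2^{-n-1}}{d M_n (\tau_n+1)}, \]
and take $S_n$ so that they all vanish outside $B_{S_n}$. Then set $\sigma_n = n + \tau_n + S_n$.

Now let $X$ be a free Borel action with a Borel $\sigma$-marker sequence $(A_n)$. A \textit{marker} is a pair $(n,a)$ with $a \in A_n$, and $n$ is its \textit{level}. The \textit{parent} of a marker $(k,b)$ is the marker $(n,a)$ of least level $n > k$ with $|a-b| \leq \sigma_k$. It exists because $b$ lies in infinitely many of the $A_n$, and it is unique because $\sigma_k \leq \sigma_n$.

We will give each marker $(n,a)$ a displacement $m(n,a) \in \R^d$ of norm at most $M_n$. These determine functions
\[ w_n(x) = \sum_{a \in A_n} m(n,a)\, \beta_n(x-a), \]
where $a$ ranges over the orbit of $x$. Any $a$ contributing to $w_n(x)$ or to $\partial_i w_n(x)$ is within $S_n + 1 \leq \sigma_n$ of $x$, so there is at most one. Thus $|\partial_i w_n| \leq M_n \delta_n$, and
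\begin{equation}\label{eq:lip}
|w_n(x)| \leq M_n, \qquad |w_n(x+v) - w_n(x)| \leq \frac{2^{-n-1}}{\tau_n+1}\,|v|.
\end{equation}

\begin{claim}\label{claim:displace}
The displacements can be chosen in a Borel way so that for every marker $s = (k,b)$, with parent $(n,a)$, the vector
\[ t(s) := (b-a) + \sum_{k \leq l < n} w_l(b) \]
is an $L_k$-return.
\end{claim}

\begin{proof}
We define $m(s)$ by recursion on the level $n$ of the parent, and for fixed $n$ by downward recursion on $k$. The term $w_k(b)$ equals $m(s)$. The other terms of the sum involve only markers $(l,b')$ with $k < l < n$ and $|b'-b| \leq S_l$. For such a marker,
\[ |b'-a| \leq S_l + \sigma_k \leq S_l + \tau_l \leq \sigma_l, \]
so its parent has level at most $n$. Its displacement has therefore been defined already. Let $t(s)$ be the lexicographically least $L_k$-return within $M_k$ of $(b-a) + \sum_{k<l<n} w_l(b)$, and let $m(s)$ be the difference.
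\end{proof}

Fix for the moment a marker $s_0$. Its \textit{chain} is the sequence $s_\nu = (k_\nu,b_\nu)$, $\nu \in \omega$, in which each marker is followed by its parent. The levels $k_\nu$ are strictly increasing, so
\begin{equation}\label{eq:drift}
|b_\nu - b_0| \leq \sigma_{k_0} + \cdots + \sigma_{k_{\nu-1}} \leq \tau_{k_\nu}.
\end{equation}

\begin{claim}\label{claim:merge}
The chains of any two markers in the same orbit have a common tail.
\end{claim}

\begin{proof}
Fix $a$ in the orbit of $b_0$. There are infinitely many markers of the form $(n,a)$, so it is enough to show that all but finitely many of them lie on the chain of $s_0$. Given such a marker with $n > k_0$, let $\nu$ be largest with $k_\nu < n$. If $n$ is large enough, then $k_\nu \geq |a - b_0|$, and so
\[ |a - b_\nu| \leq k_\nu + \tau_{k_\nu} \leq \sigma_{k_\nu}. \]
Hence $k_{\nu+1} \leq n$. By the choice of $\nu$ we have equality, and then $s_{\nu+1} = (n,a)$ by uniqueness of parents.
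\end{proof}

Let $T_\nu = t(s_0) + \cdots + t(s_{\nu-1}) \in \Z^d$. For $x$ in the orbit of $b_0$ and $u \in \Z^d$, put
\[ \xi_\nu(x) = (x - b_\nu) + \sum_{l < k_\nu} w_l(x) - T_\nu, \qquad y_\nu(u) = y(T_\nu + u). \]

\begin{claim}\label{claim:converge}
The $\xi_\nu$ converge pointwise to an $\R^d$-valued function $\xi$, and the $y_\nu$ converge pointwise to a $\Pi$-labeling $y_\infty$ of $\Z^d$.
\end{claim}

\begin{proof}
By the definition of $t(s_\nu)$,
\[ \xi_{\nu+1}(x) - \xi_\nu(x) = \sum_{k_\nu \leq l < k_{\nu+1}} \big(w_l(x) - w_l(b_\nu)\big). \]
For $l \geq k_\nu$, (\ref{eq:drift}) gives $|x - b_\nu| \leq (|x-b_0|+1)(\tau_l+1)$. By (\ref{eq:lip}), the $l$-th term above has norm at most $(|x-b_0|+1)\,2^{-l-1}$. So the limit $\xi(x)$ exists, and
\begin{equation}\label{eq:rate}
|\xi(x) - \xi_\nu(x)| \leq (|x-b_0|+1)\,2^{-k_\nu}.
\end{equation}

The same estimate shows that $|\xi_\nu(b_0)| \leq K := |\xi_0(b_0)| + 1$ for all $\nu$. Evaluating the definition of $\xi_\nu$ at $b_0$, we get
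\[ |T_\nu| \leq \tau_{k_\nu} + \sum_{l < k_\nu} M_l + K = L_{k_\nu} - k_\nu + K. \]
Thus $|T_\nu + u| \leq L_{k_\nu}$ as soon as $k_\nu \geq K + |u|$. Since $t(s_\nu)$ is an $L_{k_\nu}$-return, from then on
\[ y_{\nu+1}(u) = y(t(s_\nu) + T_\nu + u) = y_\nu(u). \]
The limit $y_\infty$ is a $\Pi$-labeling because each $y_\nu$ is.
\end{proof}

Passing to the limit in the definition of $\xi_\nu$ gives
\[ \xi(x+v) - \xi(x) = v + D(x,v), \quad \text{where} \quad D(x,v) := \sum_{n \geq 1} \big(w_n(x+v) - w_n(x)\big). \]
Note that $|D(x,v)| \leq |v|/2$ by (\ref{eq:lip}). On the orbit of $b_0$, define
\begin{gather*}
\theta(x) = \xi(x) - \lfloor \xi(x) \rfloor, \qquad p_x(u) = y_\infty(\lfloor \xi(x) \rfloor + u), \\
g_i(x) = \lfloor \xi(x+e_i) \rfloor - \lfloor \xi(x) \rfloor - e_i.
\end{gather*}
If we start from $s_\nu$ instead of $s_0$, then $\xi$ becomes $\xi + T_\nu$ and $y_\infty$ becomes $u \mapsto y_\infty(u - T_\nu)$. This leaves $\theta$, $p$, and the $g_i$ unchanged. By Claim \ref{claim:merge}, they do not depend on the choice of $s_0$ within the orbit. We can evaluate them at $x$ by starting from the marker $(n,x)$ of least level, so they are Borel functions on $X$.

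It remains to define the $F_{ij}$ and check the constraints. Constraint (a) is clear, and the associated function $c$ is
\[ c(x,v) = \lfloor \xi(x+v) \rfloor - \lfloor \xi(x) \rfloor - v = \lfloor \theta(x) + D(x,v) \rfloor. \]
For $v \in B_2$, each coordinate of $\theta(x) + D(x,v)$ lies in $[-1,2)$. This gives (b), and in particular $g_i(x) \in B_1$. We have $\phi_x(v) = \lfloor \xi(x+v) \rfloor - \lfloor \xi(x) \rfloor$, which gives (c). Constraint (d) holds since $y_\infty$ is a $\Pi$-labeling.

For (e), observe that $g_i(x) = D(x,e_i) - \partial_i \theta(x)$. Let
\[ E_{ij}(x) = \sum_{n \geq 1} \sum_{a \in A_n} m(n,a)\, H^n_{ij}(x-a). \]
At most one $a$ contributes for each $n$, so $|E_{ij}| \leq \sum_n M_n \delta_n \leq 1$. By Lemma \ref{lem:bump}, $\sum_j \partial_j E_{ij}(x) = D(x,e_i)$. We may therefore take $F_{ii} = E_{ii} - \theta$, and $F_{ij} = E_{ij}$ for $j \neq i$.
\end{proof}

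To finish, we quote two results of Marks and Unger. Given a free action of $\Z^d$ on $X$, let $G$ be the graph on $X$ joining points at distance 1. Its path metric is our distance. For $f:X \to \R$, an \textit{$f$-flow} is an antisymmetric real function $\psi$ on the ordered edges of $G$ with $\sum_{x'} \psi(x,x') = f(x)$ for all $x$.

\begin{lemma}[{\cite[Lemma 3.1]{MUparadox}}]\label{lem:MUmarkers}
Let $H$ be a locally finite Borel graph on a Polish space, and let $R_n \in \omega$ for $n \in \omega$. There are Borel sets $A_n$ whose union is comeager and $H$-invariant, such that distinct points of $A_n$ have path distance greater than $R_n$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 5.4]{MUcircle}}]\label{lem:MUround}
Let $\Z^d$, $d \geq 2$, act freely and in a Borel way on a standard Borel space $X$. If $f:X \to \Z$ is Borel and $\psi$ is a Borel $f$-flow, then there is an integer valued Borel $f$-flow $\psi'$ with $|\psi - \psi'| \leq 3^d$.
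\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
Take $\sigma$ from Proposition \ref{prop:frac}. Partition the positive integers into infinitely many infinite sets. Apply Lemma \ref{lem:MUmarkers} to $G$ once for each of these sets of indices, with $R_n = 2\sigma_n$, and let $X'$ be the intersection of the resulting comeager sets. Then $X'$ is an invariant comeager Borel set, and the sets $A_n \cap X'$ form a $\sigma$-marker sequence for it. So $X'$ has a Borel fractional $\Pi^*$-labeling.

We round the $F_{ij}$ for one $i$ and one coordinate at a time. Thus suppose $f = \sum_j \partial_j U_j$, where $f:X' \to \Z$ and $U_j:X' \to [-2,2]$ are Borel. Sending $U_j(x)$ units from $x - e_j$ to $x$, for all $x$ and $j$, defines an $f$-flow. Lemma \ref{lem:MUround} gives an integer valued Borel $f$-flow bounded by $3^d+2$, which may use diagonal edges.

From each pair $\pm v$ with $|v| = 1$ choose one vector $v$, and fix a path from $0$ to $v$ along coordinate edges which uses each direction at most once. Reroute the flow on each edge $(x,x+v)$ along the corresponding translate of this path. A coordinate edge lies on at most one translate of each of these paths, and there are fewer than $3^d$ paths. We obtain $f = \sum_j \partial_j U_j'$ with the $U_j'$ Borel, integer valued, and bounded by $C$.

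This gives a Borel $\Pi^*$-labeling of $X'$. Since $\Pi^*$ is solvable, we can extend it to the remaining orbits by the axiom of choice, and any extension is Baire measurable.
\end{proof}

\section{Computable Actions}\label{sec:comp}

Part (4) of Theorem \ref{th:main} comes from carrying out the same construction effectively. The main thing to supply is a computable version of Lemma \ref{lem:MUround}. We get this by running the rounding argument of \cite{MUcircle} along the computable toast of \cite{Wei}, whose pieces can be taken to be cubes.

\begin{lemma}\label{lem:compround}
Let $X \subset \omega$ be a computable free action. Suppose $f = \sum_j \partial_j U_j$, where $f:X \to \Z$ is computable and the $U_j(x) \in [-2,2]$ are uniformly computable reals. Then $f = \sum_j \partial_j U_j'$ for some computable functions $U_j':X \to \Z$ bounded by $2d$.
\end{lemma}

\begin{proof}
As above, we view $U$ as an $f$-flow. In this proof, ``edge'' means coordinate edge. Let $x_1,x_2,\ldots$ be a computable list of $X$ in which each point occurs infinitely often. Let $Q_n = x_n + B_\rho$, where $\rho \geq n$ is least such that for each $l < n$, the set $Q_l + B_2$ is contained in or disjoint from $x_n + B_\rho$. All large $\rho$ have this property, so the sequence $(Q_n)$ is well defined and computable.

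We modify $U$ in stages. After stage $n$ we will have an $f$-flow bounded by $2d$ which is an integer on all edges meeting $Q_1 \cup \cdots \cup Q_n$. It will agree with $U$ on each edge which is not contained in any $Q_l + B_1$ with $l \leq n$. Once an edge meets one of the cubes, its value will be final.

At stage $n$, let $\mathcal{E}$ be the set of edges with exactly one endpoint in $Q_n$. Each unit square contains zero or two edges of $\mathcal{E}$. Call two edges of $\mathcal{E}$ \textit{linked} if they lie on a common unit square. This makes $\mathcal{E}$ a connected graph, since the edges through any one face of $Q_n$ are connected, and edges through two nonparallel faces are linked where the faces meet.

Choose a rooted spanning tree of this graph, and visit its nonroot members so that each comes after its children. On visiting $e$, add a circulation of size at most 1 around the square shared by $e$ and its parent, so as to make the flow on $e$ an integer. This can be done effectively, as we only need some integer within 1 of a computable real. At the end the flow on the root is also an integer, because the total flow out of $Q_n$ is $\sum_{x \in Q_n} f(x)$.

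Each square we used has a vertex in $Q_n$ and a vertex outside $Q_n$, so it misses $Q_l + B_1$ for all $l < n$. Its edges therefore carried their original values at the start of the stage. No square was used twice, and an edge lies on $2(d-1)$ unit squares. So the flow is still bounded by $2 + 2(d-1) = 2d$.

Now consider the edges inside $Q_n$ which meet no earlier cube. Every other edge meeting $Q_n$ carries an integer, so the flow on these edges has integer divergence. By the integral flow theorem for finite graphs, it can be replaced with an integer flow which has the same divergence and is bounded by $2d$. We find one by exhaustive search, which completes the stage. Every edge meets some $Q_n$, so the limit flow is as desired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(4)]
Let $X$ be a nonempty computable free action. In the proof of Proposition \ref{prop:frac}, take $y$ to have period $P$ in each coordinate direction, and take $M_n = P$. All the parameters are then computable, and the functions $\beta_n$ and $H_{ij}^n$ are rational valued and uniformly computable. With $x_1,x_2,\ldots$ as in the last proof, the sets $A_n = \{x_n\}$ form a $\sigma$-marker sequence.

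Whether two points are within a given distance is a finite check. So the parent of a marker can be computed, as can the rational vectors $m(s)$, $t(s)$, and $w_n(x)$. Given a starting marker, (\ref{eq:rate}) shows that the $\xi(x)$ are uniformly computable real vectors. Likewise $y_\infty$ is computable, since $y_\nu(u)$ is constant once $k_\nu \geq K + |u|$.

Floors of computable reals need not be uniformly computable, so we make one adjustment. The coordinates of the vectors $q - \xi(x)$, over all $q \in \Z^d$, all starting markers, and all $x$ in the corresponding orbits, form a uniformly computable sequence of reals. By diagonalizing with nested intervals, choose a computable real $\alpha$ not in this sequence. Replace $\xi$ with $\xi + (\alpha,\ldots,\alpha)$ in the definitions of $\theta$, $p$, and $g_i$. The verification of (a)--(e) is unaffected, and no coordinate of the new $\xi(x)$ is an integer.

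Now $p$ and the $g_i$ are computable. The $F_{ij}(x)$ are uniformly computable real vectors, since the $n$-th term of the series for $E_{ij}$ has norm at most $2^{-n}$. As $2d \leq C$, Lemma \ref{lem:compround} turns this fractional labeling into a computable $\Pi^*$-labeling.
\end{proof}

\section{Separating the Classes}

We conclude by applying Theorem \ref{th:main} to specific problems.

\begin{proof}[Proof of Theorem \ref{th:sep}]
Let $\Pi$ be the problem of properly 2-coloring the standard Cayley graph of $\Z^d$. It is periodic, so $\Pi^* \in \BAIRE \cap \COMP$ by parts (1) and (4). Suppose $\Pi^* \in \FIID$. By part (2), there is a measurable function $f$ from the Bernoulli shift to $\{0,1\}$ with $f(x+e_1) = 1 - f(x)$ almost everywhere. Then $f\inv(0)$ has measure $1/2$ and is invariant under $2e_1$ modulo null sets. This is impossible, as $2e_1$ acts ergodically.

Now take $d = 2$, and let $\Gamma$ be a finitely generated group containing $\Z^2$. We may regard $\Pi^*$ as an LCL on $\Gamma$, whose constraints refer only to $\Z^2$-orbits. A free Borel or computable action of $\Gamma$ restricts to one of $\Z^2$, so $\Pi^*$ is in $\BAIRE$ and $\COMP$ for $\Gamma$. The element $2e_1$ has infinite order, so it acts ergodically on the Bernoulli shift of $\Gamma$. The argument above, applied to the restriction of this shift to $\Z^2$, shows that $\Pi^*$ is not in $\FIID$ for $\Gamma$.
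\end{proof}

Finally, we record how far the description of $\BAIRE$ on trees is from holding on grids.

\begin{cor}
Some LCL in $\BAIRE$ has neither a factor of i.i.d.\ labeling nor a computable labeling of $\Z^d$. Membership in $\BAIRE$ is undecidable.
\end{cor}

\begin{proof}
Myers \cite{Myers} constructed a solvable LCL on $\Z^2$ with no computable labeling, and Berger \cite{Berger} showed that solvability of LCLs on $\Z^2$ is undecidable. Both facts pass to $\Z^d$ by imposing the constraints on each coset of $\Z^2$.

Let $\Pi$ ask simultaneously for a solution to Myers' problem and a proper 2-coloring. Then $\Pi^*$ proves the first statement, by parts (1)--(3) of Theorem \ref{th:main} and the ergodicity argument above. For the second, parts (1) and (3) show that an arbitrary LCL $\Pi$ is solvable if and only if $\Pi^* \in \BAIRE$.
\end{proof}

\end{document}
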